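\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Ob}{\breve{\mathcal{O}}}
\newcommand{\Kb}{\breve{K}}
\newcommand{\kac}{k^{\mathrm{ac}}}
\newcommand{\XX}{\mathbf{X}_1(\mathfrak{p}^3)}

\begin{document}

\title{A plane equation and the stable model\\
of the Lubin-Tate curve with level three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Imai and Tsushima describing the
stable model of the Lubin-Tate curve with level $K_1(\mathfrak{p}^3)$,
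for every non-archimedean local field. The symmetries of the curve force
it to have a plane equation with four terms, and the model is read off
from this equation. No cohomology is used.
\end{abstract}

\section*{Introduction}
Fix a non-archimedean local field $K$, with ring of integers
$\mathcal{O}_K$, maximal ideal $\mathfrak{p}$ and residue field $k$ of
order $q$ and characteristic $p$. The connected Lubin-Tate curve $\XX$
parametrizes deformations of a formal $\mathcal{O}_K$-module of height
two together with a point of exact order $\mathfrak{p}^3$. Imai and
Tsushima determined its stable model by constructing an explicit
semi-stable covering \cite[Section 4 and Theorem 7.14]{IT1}. The aim of
this note is to give a simpler proof of their theorem, with no restriction
on $q$ or on the characteristic of $K$.

The result is as follows; the full statement is Theorem \ref{main}. Put
\[
 \mathcal{S}_1=\{\zeta\in\kac \mid \zeta^{2(q^2-1)}=1\},
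\]
where $\kac$ is an algebraic closure of $k$. The reduction contains two
copies $\overline{\mathbf{Y}}_{1,2}$ and $\overline{\mathbf{Y}}_{2,1}$ of
the Drinfeld curve $x^qy-xy^q=1$, joined by a rational curve
$\overline{\mathbf{Z}}_{1,1}$. For odd $q$, a curve
$\overline{\mathbf{X}}_{\zeta}\colon z^q-z=w^2$ is attached to
$\overline{\mathbf{Z}}_{1,1}$ for each $\zeta\in\mathcal{S}_1$. For even
$q$, its place is taken by a rational curve
$\overline{\mathbf{P}}_{\zeta}$, which carries an elliptic curve
$\overline{\mathbf{X}}_{\zeta,\zeta'}\colon z^2+z=w^3$ for each
$\zeta'\in k^{\times}$. With one vertex drawn for each family, the dual
graphs in the two cases are
\[
\xymatrix@R=12pt@C=16pt{
 \overline{\mathbf{Y}}_{1,2}\ar@{-}[r] &
 \overline{\mathbf{Z}}_{1,1}\ar@{-}[r]\ar@{-}[d] &
 \overline{\mathbf{Y}}_{2,1} & &
 \overline{\mathbf{Y}}_{1,2}\ar@{-}[r] &
 \overline{\mathbf{Z}}_{1,1}\ar@{-}[r]\ar@{-}[d] &
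 \overline{\mathbf{Y}}_{2,1}\\
 & \overline{\mathbf{X}}_{\zeta} & & & &
 \overline{\mathbf{P}}_{\zeta}\ar@{-}[r] &
 \overline{\mathbf{X}}_{\zeta,\zeta'}.}
\]

The proof in \cite{IT1} follows the plan of Coleman and McMurdy \cite{CM}
for $X_0(p^3)$. Each affinoid is found by a chain of substitutions, and a
genus count then shows that nothing is missing. The count requires the
stable covering in level two and the cohomology of the Lubin-Tate tower.
For the latter, \cite{IT1} uses the realization of the Jacquet-Langlands
correspondence, the Faltings-Fargues isomorphism, Zelevinsky duality and
the enumeration of representations of conductor three.

We replace these arguments by one equation. Over a Lubin-Tate extension
with uniformizer $\lambda$, the space $\XX$ is the curve
\begin{equation}\tag{$*$}\label{star}
 x^qy^q-\alpha\,x^{q^2}y-\beta\,xy^{q^2}=\lambda
\end{equation}
in the open unit bidisk, where $\alpha$ and $\beta$ are integral power
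series congruent to $1$ modulo $(x,y)^{2q-2}$. Since \eqref{star} holds on
the whole curve, it exhibits the annuli as well as the affinoids, so
nothing has to be counted. Besides the standard formulas for the universal
deformation, we take two facts from the theory of Lubin-Tate spaces:
Drinfeld's regularity theorem and Strauch's analogue of the Weil pairing.

Section \ref{prel} recalls these facts and some generalities on rigid
curves. In Section \ref{eqn} we prove \eqref{star} by comparing
coefficients under a few automorphisms. In Section \ref{red} we cut the
curve into affinoids and annuli, and in Section \ref{cov} we assemble the
covering. The paper \cite{IT1} also computes the actions of the Weil group
and the division algebra on the reduction and on the cohomology. We neither
use nor repeat those computations.

Several ideas come from earlier work. Our ring $A$ is the analogue of the
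balanced $\Gamma_1(p^n)$-problem of Katz and Mazur, and the use of a norm as
a regular parameter is theirs \cite[Chapters 3 and 7]{KM}; see also
\cite{KY}. Weinstein used the determinant to find affinoids at finite level
in equal characteristic \cite{We1}, and as a defining equation at infinite
level \cite{We2}. The left side of \eqref{star} resembles three consecutive
terms of his series. For odd $q$ he constructs semi-stable models of every
level in \cite{We2}, again concluding by cohomology. Levels one and two are
treated without cohomology in \cite{IT2}. The substitutions in
Subsection \ref{sing} are adapted from \cite[Section 4.4]{IT1}, and we keep
the names given to the subspaces in that paper.

\subsection*{Notation}
We choose a uniformizer $\varpi$ of $K$ and normalize valuations by
$v(\varpi)=1$, so that $v(p)\geq 1$. The completed maximal unramified
extension of $K$ is $\Kb$, with ring of integers $\Ob$ and residue field
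$\kac$. A bar denotes reduction. We put
\[
 \Lambda=\mathcal{O}_K/\mathfrak{p}^3,\qquad
 M=|\Lambda^{\times}|=q^2(q-1),\qquad N=q^2-1.
\]
For analytic functions $F,G$ and $r\in\mathbb{Q}$, the notation
$F\equiv G\pmod{r}$ means that $v(F-G)\geq r$ everywhere. A curve is
\emph{given by} $F\equiv G\pmod{r}$ if it is the zero locus of $F-G+H$ for
an analytic function $H\equiv 0\pmod r$ on the ambient space.

\section{Preliminaries}\label{prel}
\subsection{Deformation rings}
Let $\mathcal{F}$ be the formal $\mathcal{O}_K$-module over
$\mathcal{O}_K[[u]]$ with logarithm $\sum_{i\geq0}f_iT^{q^i}$, where
\begin{equation}\label{log}
 f_{-1}=0,\qquad f_0=1,\qquad \varpi f_i=u^{q^{i-1}}f_{i-1}+f_{i-2}.
\end{equation}
By \cite[Sections 5 and 12]{GH}, over $\Ob[[u]]$ it is the universal
deformation of its special fiber $\Sigma$, and
\begin{equation}\label{pi}
 [\varpi](T)\equiv uT^q \bmod (\varpi,T^{q+1}),\qquad
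 [\varpi](T)\equiv T^{q^2} \bmod (\varpi,u,T^{q^2+1}).
\end{equation}
The curve $\XX$ is the generic fiber of $\Spf R_1$, where
\[
 R_1=\Ob[[u,X_3]]\big/\bigl([\varpi^3](X_3)/[\varpi^2](X_3)\bigr).
\]

Let $\lambda_0$ be a primitive $\varpi^3$-torsion point of the Lubin-Tate
module attached to $\varpi T+T^q$, and put $L=\Kb(\lambda_0)$. By
Lubin-Tate theory, $\Gal(L/\Kb)\simeq\Lambda^{\times}$, and $\lambda_0$ is a
uniformizer of $L$ such that $\lambda_0^M/\varpi$ has residue $-1$. The
conjugate of $\lambda_0$ under $a\in\mathcal{O}_K^{\times}$ is congruent to
$a\lambda_0$ modulo $\lambda_0^q$, and equals $a\lambda_0$ if $a^{q-1}=1$.

Let $R$ be the deformation ring of $\Sigma$ with full Drinfeld level
$\mathfrak{p}^3$ structure, and let
$\phi\colon\Lambda^2\to\mathcal{F}(\mathfrak{m}_R)$ be the universal level
structure. We use the following two results.
\begin{itemize}
\item[(D)] \cite[Proposition 4.3]{Dr}. The ring $R$ is regular local with
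parameters $\phi(1,0)$ and $\phi(0,1)$, and is finite flat over $\Ob[[u]]$.
After inverting $\varpi$ it classifies bases of the $\varpi^3$-torsion, and
so is \'etale and Galois with group $\mathrm{GL}_2(\Lambda)$. The action is
$\gamma(\phi(e))=\phi(\gamma e)$.
\item[(S)] \cite[Section 3 and Theorem 4.4]{St}. The $\Ob$-algebra $R$
contains $\mathcal{O}_L$, and $\mathrm{GL}_2(\Lambda)$ acts on $L$ through
the determinant followed by an isomorphism
$\Lambda^{\times}\simeq\Gal(L/\Kb)$.
\end{itemize}
For $K=\mathbb{Q}_p$, statement (S) comes from the Weil pairing.

By universality, an automorphism $d$ of $\Sigma$ gives an
$\Ob$-automorphism $d^*$ of $\Ob[[u]]$ and an isomorphism
$j_d\colon\mathcal{F}\to d^*\mathcal{F}$ lifting $d$. The rule
$d^*\phi(e)=j_d(\phi(e))$ extends $d^*$ to an automorphism of $R$ commuting
with $\mathrm{GL}_2(\Lambda)$. We need two cases.

If $\zeta\in\mu_N(\Ob)$, then $f_i(\zeta^{1-q}u)=\zeta^{1-q^i}f_i(u)$ by
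\eqref{log}. So $\bar\zeta T$ is an automorphism of $\Sigma$ with lift
$\zeta T$, and
\begin{equation}\label{zeta}
 \zeta^*\phi(e)=\zeta\phi(e).
\end{equation}
Note also that $[\zeta](T)=\zeta T$ if $\zeta^{q-1}=1$.

Since $\Sigma$ is defined over $k$, it has the endomorphism $T^q$. By
\eqref{log}, its group law is additive in total degree less than $q^2$.
From now on, $d$ denotes the automorphism $T+_{\Sigma}T^q$. Then
\begin{equation}\label{jd}
 j_d(T)=Th(T),\qquad h(T)\equiv 1+T^{q-1}\bmod(\varpi,u,T^{q^2}).
\end{equation}

\subsection{Affinoids and annuli in plane curves}\label{gen}
Here and in Sections \ref{red} and \ref{cov}, the base field is a finite
extension of $L$ containing the finitely many constants that we choose. The
next two lemmas are standard.

\begin{lem}\label{aff}
Let $\mathbf{B}$ be a product of two factors, each a closed unit disk or a
unit circle. Let $F\in\mathcal{O}^{\circ}(\mathbf{B})$ have irreducible
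reduction $\bar F$. Then the affinoid $\{F=0\}$ has reduction
$\{\bar F=0\}$.
\end{lem}
\begin{proof}
The ring $\mathcal{O}^{\circ}(\mathbf{B})/(F)$ is flat and its special fiber
is integral. So the norm that it defines is multiplicative, and is therefore
the supremum norm.
\end{proof}

We say that a point $(x,y)$ lies \emph{over} $(v(x),v(y))\in\mathbb{R}^2$.

\begin{lem}\label{ann}
Let $E$ be an open segment with endpoints in $\mathbb{Q}^2$, and let
$\mathbf{B}_E\subset\mathbb{G}_m^2$ be the locus over $E$. Let $m_1,m_2$ be
monomials with $m_1/m_2=cx^ay^b$, where $n=\gcd(a,b)$ is prime to $p$. Let
$r$ be an analytic function with $v(m_1)=v(m_2)<v(r)$ on $\mathbf{B}_E$.
Then the curve $m_1=m_2+r$ in $\mathbf{B}_E$ is a disjoint union of $n$ open
annuli, and the skeleton of each maps bijectively to $E$.
\end{lem}
\begin{proof}
Complete $s=c^{1/n}x^{a/n}y^{b/n}$ to a system of monomial coordinates
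$(s,\tau)$. Then $\mathbf{B}_E$ is the product of the circle $v(s)=0$ and an
open annulus in $\tau$. The equation is $s^n=1+r/m_2$. Over each closed
subannulus, $r/m_2$ has supremum norm less than $1$, so by Hensel's lemma
the curve consists of one section for each $n$-th root of unity. These
sections glue by uniqueness.
\end{proof}

We recall how such pieces give a semi-stable covering in the sense of
\cite[Section 2]{CM}, using the language of Berkovich spaces
(cf.\ \cite{BPR}). An affinoid with irreducible reduction consists of its
residue classes and one further point, its \emph{Gauss point}. An open
annulus is \emph{attached} to the affinoid if an end of its skeleton
converges to this point. Suppose that a smooth curve without boundary is
partitioned into finitely many affinoids with smooth irreducible reduction
and finitely many open annuli. Suppose that each annulus is attached either
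at just one end, or to two different affinoids. Then each affinoid, together
with the annuli attached to it, is a basic wide open space. Two of these
spaces meet in the annuli they share, and no three meet. Thus they form a
semi-stable covering, with the given underlying affinoids.

\section{Equation of the Lubin-Tate curve}\label{eqn}
\subsection{Coordinates}
Let $B\subset\mathrm{GL}_2(\Lambda)$ be the group of upper triangular
matrices, and $U\subset B$ the subgroup with diagonal entries $1$. We put
\[
 A=R^U,\qquad x=\phi(1,0)=X_3,\qquad Y=\phi(0,1),\qquad
 y=\prod_{a\in\Lambda}\phi(a,1).
\]
The factors of $y$ are the $q^3$ distinct conjugates of $Y$ under $U$. The
ring $A$ contains $u$, $x$, $y$ and, by (S), $\mathcal{O}_L$.

\begin{lem}\label{A}
The ring $A$ is complete regular local with parameters $x,y$, and $R$ is
free over $A$ with basis $1,Y,\dots,Y^{q^3-1}$. The generic fiber of
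$\Spf A$ is $\XX_L$.
\end{lem}
\begin{proof}
We have $y\equiv Y^{q^3}\bmod xR$. So $R/(x,y)$ has length $q^3$, and by
Nakayama's lemma the listed powers generate $R$ over the image
$A'\subset A$ of $\mathcal{O}_L[[x,y]]$. They are linearly independent over
$A$, because $Y$ has $q^3$ conjugates. Hence $A=A'$, they form a basis, and
$A/(x,y)$ has length one. As $\dim A=2$, this proves the first sentence.

Let $H$ be the stabilizer of $(1,0)$, so that
$R_1[1/\varpi]=R[1/\varpi]^H$. By (S) we have $H/U\simeq\Gal(L/\Kb)$, and
Galois descent gives $A[1/\varpi]=R_1[1/\varpi]\otimes_{\Kb}L$. The finite
$\mathcal{O}_L[[u]]$-algebras $A$ and $R_1\otimes_{\Ob}\mathcal{O}_L$
therefore have the same generic fiber.
\end{proof}

We put $J=(x^{q^2},y^{q^2})\subset A$.

\begin{lem}\label{J}
We have $\varpi,u\in J$ and $y\equiv Y^{q^3}\bmod JR$.
\end{lem}
\begin{proof}
Let $\mathfrak{n}$ be the maximal ideal of the local ring $R^B$. The group
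$B/U=\Lambda^{\times}\times\Lambda^{\times}$ acts on $A$; its second factor
fixes $x$ and its first factor fixes $y$. Taking the product over the other
factor, we see that each of $x,y$ is a root of a monic polynomial of degree
$M$ with lower coefficients in $\mathfrak{n}$. So
$(x^M,y^M)\subset\mathfrak{n}A$. On the other hand, $A$ is finite of generic
rank $M^2$ over $R^B$, so $A/\mathfrak{n}A$ has length at least $M^2$. Hence
\[
 \mathfrak{n}A=(x^M,y^M)\subset J.
\]
Now $\varpi,u\in\mathfrak{n}$. The series
$\prod_{a\in\Lambda}(T+_{\mathcal{F}}\phi(a,0))$ has coefficients in $R^B$
and reduces to $T^{q^3}$ modulo $\mathfrak{n}$. Its value at $Y$ is $y$.
\end{proof}

\begin{lem}\label{dact}
We have
\[
 d^*x\equiv x+x^q\bmod xJ,\qquad d^*y\equiv y+y^q\bmod yJ,\qquad
 d^*\lambda_0\equiv\lambda_0\bmod\lambda_0^q.
\]
\end{lem}
\begin{proof}
The first congruence follows from \eqref{jd} and Lemma \ref{J}. Next,
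$d^*y=y\Nr_{R/A}(h(Y))$. By Lemmas \ref{A} and \ref{J}, the ring $A/J$ has
characteristic $p$ and $R/JR=(A/J)[Y]/(Y^{q^3}-y)$. The norm of such an
algebra is the $q^3$-th power map. Hence
$\Nr_{R/A}(h(Y))\equiv 1+y^{q-1}\bmod J$, which is the second congruence.

It follows that $d^*$ acts trivially on the associated graded ring of $A$.
Since $d^*\lambda_0$ is a conjugate of $\lambda_0$, it is congruent to some
$a\lambda_0$ modulo $\lambda_0^q$, and we must have
$a\equiv1\bmod\mathfrak{p}$.
\end{proof}

\subsection{Determination of the equation}
\begin{lem}\label{lam}
There is a multiple $\lambda$ of $\lambda_0$ by a root of unity in $\Ob$
such that $\lambda^M/\varpi$ has residue $\pm1$ and
\[
 \lambda=xyg,\qquad g\in A,\qquad g\equiv-x^N\bmod(y,x^{N+1}).
\]
\end{lem}
\begin{proof}
By Weierstrass preparation, $[\varpi^3](T)/[\varpi^2](T)$ is a unit times
$\prod_e(T-\phi(e))$, where $e$ runs over
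$\Lambda^2\setminus\varpi\Lambda^2$. The constant term of the unit has
residue $1$ by \eqref{pi}. Each $e$ is uniquely a
$\Lambda^{\times}$-multiple of a vector $(a,1)$ with $a\in\Lambda$, or of a
vector $(1,b)$ with $b\in\varpi\Lambda$. For $c\in\Lambda^{\times}$, the
quotient $\phi(ce)/\phi(e)$ is a unit with residue $\bar c$, and
$\prod_c\bar c=\pm1$. Setting $T=0$, we find that
\[
 \varpi=\varepsilon\Pi^M,\qquad \Pi=y\prod_{b\in\varpi\Lambda}\phi(1,b),
\]
where $\varepsilon\in R^{\times}$ has residue $\pm1$. As $R$ is normal,
$\lambda_0/\Pi$ is a unit of $R$. Choose $\lambda$ so that $\lambda/\Pi$ has
residue $-1$. Then $\lambda^M/\varpi$ has residue $\pm1$, and
$g=\lambda/(xy)$ lies in $R^U=A$. Each of the $N$ factors $\phi(1,b)$ with
$b\neq0$ is congruent to $x$ modulo $Y$. Hence $g=-x^N$ in
$R/(Y,x^{N+1})=A/(y,x^{N+1})$.
\end{proof}

\begin{thm}\label{plane}
There are $\alpha,\beta\in 1+(x,y)^{2q-2}\mathcal{O}_L[[x,y]]$ such that
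\[
 A\simeq\mathcal{O}_L[[x,y]]\big/
 (x^qy^q-\alpha x^{q^2}y-\beta xy^{q^2}-\lambda).
\]
In particular, $\XX_L$ is the curve \eqref{star} in the open unit bidisk.
\end{thm}
\begin{proof}
By Lemma \ref{A}, there is a unique expansion $g=\sum g_{ij}x^iy^j$ whose
coefficients are Teichm\"uller representatives in $\Ob$. By Lemma \ref{lam},
$g_{00}=0$ and $\bar g_{N0}=-1$.

For $\zeta\in\mu_N$ and $\zeta'\in\mu_{q-1}$, the automorphisms $\zeta^*$ of
\eqref{zeta} and $\diag(\zeta',1)$ send $(x,y)$ to $(\zeta x,\zeta^qy)$ and
$(\zeta'x,y)$. They have order prime to $p$, so they multiply $\lambda$, and
hence $g$, by roots of unity of order prime to $p$. Since they fix $x^N$ and
$g_{N0}\neq0$, they fix $g$. Thus $g_{ij}\neq0$ implies $q-1\mid i$ and
$N\mid i+qj$. In terms of $\xi=x^{q-1}$ and $\eta=y^{q-1}$, this says that
\begin{equation}\label{shape}
 \text{$g$ involves only monomials $\xi^a\eta^b$ with }
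 a\equiv b\bmod (q+1).
\end{equation}

In $A/J=\kac[x,y]/(x^{q^2},y^{q^2})$, the monomials $\xi^a\eta^b$ with
$a,b\leq q+1$ are linearly independent, and the others vanish. So the image
of $g$ has the form
\[
 -\xi^{q+1}+c\,\eta^{q+1}+\sum_{a=1}^{q+1}c_a\xi^a\eta^a .
\]
By Lemma \ref{dact}, $(d^*\lambda-\lambda)/(xy)$ is a multiple of
$\lambda^q/(xy)=\xi\eta g^q$, and so it vanishes modulo
$(J,\xi^{q+1}\eta^{q+1})$. Put $n_a=1+a(q-1)$. Computing the same element
from the formulas for $d^*x$ and $d^*y$, we obtain
\[
 -\xi^{q+1}\eta+c\,\xi\eta^{q+1}
 +\sum_{a=1}^{q}c_a\xi^a\eta^a
 \bigl((1+\xi)^{n_a}(1+\eta)^{n_a}-1\bigr)\equiv0
\]
modulo this ideal. The summand with $a=1$ is
$c_1(\xi^{q+1}\eta+\xi\eta^{q+1})$, and the later ones are divisible by
$\xi^2\eta^2$. Hence $c_1=1$, $c=-1$, and the sum over $2\leq a\leq q$
vanishes by itself. Suppose that $a$ is the least index in this range with
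$c_a\neq0$. Since $n_a=(a-1)q+(q+1-a)$ and $0<q+1-a<q$, the coefficient of
$\xi^{q+1}\eta^a$ in the sum is $c_a\binom{n_a}{q+1-a}=c_a$. This is a
contradiction, so $c_2=\dots=c_q=0$.

By \eqref{shape}, every monomial of $g$ other than $\xi\eta$, $\xi^{q+1}$
and $\eta^{q+1}$ now lies in $(\xi^{q+1},\eta^{q+1})(\xi,\eta)^2$. The
coefficient of $\xi\eta$ is $1$. Those of $\xi^{q+1}$ and $\eta^{q+1}$ are
$-1$ modulo $\varpi$, and $\varpi\in gA\subset(\xi,\eta)^2$. Therefore
$g=\xi\eta-\alpha\xi^{q+1}-\beta\eta^{q+1}$ with $\alpha,\beta$ as required.
The quotient ring in the statement thus surjects onto $A$. Both rings are
regular local of dimension two, so the surjection is an isomorphism.
\end{proof}

\section{Reductions of affinoid spaces}\label{red}
\subsection{The subspaces}
We define three points of $\mathbb{R}^2$ by
\[
 Q_1=\frac1M\Bigl(\frac1{q(q+1)},\frac1{q+1}\Bigr),\quad
 Q_0=\frac1M\Bigl(\frac1{2q},\frac1{2q}\Bigr),\quad
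 Q_2=\frac1M\Bigl(\frac1{q+1},\frac1{q(q+1)}\Bigr).
\]
Let $\mathbf{Y}_{1,2}$, $\mathbf{Z}^0_{1,1}$ and $\mathbf{Y}_{2,1}$ be the
parts of the curve \eqref{star} over $Q_1$, $Q_0$ and $Q_2$. Let
$\mathbf{W}$ be the part over the open segment $Q_1Q_2$, whose midpoint is
$Q_0$.

In \cite{IT1}, where $\mathbf{W}$ is called $\mathbf{W}_{1,1'}$, these
spaces are the loci on which $(v(X_3),v(u)/M)$ takes the same values. The
next lemma shows that the definitions agree, and has no other use.

\begin{lem}
If $v(x)\geq 1/(q^3N)$, then $v(y)=v(u)/M$.
\end{lem}
\begin{proof}
Lift the point to full level. By \eqref{pi}, the Newton polygon of
$[\varpi](T)$ is the lower convex hull of $(1,1)$, $(q,v(u))$ and $(q^2,0)$.
Let $\mu\leq1/N$ be the least valuation of a root. Then $v([\varpi](z))$
equals $q^2v(z)$ if $v(z)<\mu$, and is at least $q^2\mu$ otherwise. So
$v([\varpi^2](z))=\mu$ implies $v(z)=\mu/q^4$. By the hypothesis, the root
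$[\varpi^2](x)$ must have valuation greater than $\mu$. Thus the polygon
breaks at $q$, we have $\mu=v(u)/(q^2-q)$, and all roots other than the
multiples of $[\varpi^2](x)$ have valuation $\mu$. Hence
$v(\phi(a,1))=\mu/q^4$ for all $a$, and $v(y)=\mu/q$.
\end{proof}

\subsection{The affinoid spaces $\mathbf{Y}_{1,2}$ and $\mathbf{Y}_{2,1}$}
\begin{prop}\label{Y}
The complement of $\mathbf{W}$ in $\XX$ consists of $\mathbf{Y}_{1,2}$,
$\mathbf{Y}_{2,1}$ and $2q$ open annuli. For $i=1,2$, exactly $q$ of the
annuli lie over segments joining $Q_i$ to the boundary of the positive
quadrant. Both $\overline{\mathbf{Y}}_{1,2}$ and
$\overline{\mathbf{Y}}_{2,1}$ are isomorphic to the Drinfeld curve.
\end{prop}
\begin{proof}
By the symmetry of \eqref{star}, it suffices to consider $v(x)\leq v(y)$.
There $v(xy^{q^2})>v(x^qy^q)$, so the least of $v(x^qy^q)$, $v(x^{q^2}y)$
and $v(\lambda)=1/M$ is attained at least twice. All three agree at $Q_1$.
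The pair $x^qy^q,\lambda$ gives the points of $\mathbf{W}$. The pair
$x^qy^q,x^{q^2}y$ gives the open segment from $Q_1$ to $(0,0)$, and the pair
$x^{q^2}y,\lambda$ gives the open segment from $Q_1$ to $(0,1/M)$. By
Lemma \ref{ann}, the curve consists of $q-1$ annuli over the first segment
and one annulus over the second.

Over $Q_1$, replace $(x,y)$ by $(ax,a^qy)$, where $a^{q(q+1)}=\lambda$. After
division by $\lambda$, the equation reduces to $x^qy^q-x^{q^2}y=1$. This
curve is isomorphic to $xw^q-x^qw=1$ by the mutually inverse substitutions
$y=w^q$ and $w=(xy-1)/x^q$. Lemma \ref{aff} completes the proof.
\end{proof}

\subsection{The affinoid space $\mathbf{Z}^0_{1,1}$}
Choose $\omega$ and $\kappa$ with $\omega^{2q}=\lambda$ and
$\kappa^q=\omega^{(q-1)^2}$, so that $v(\kappa)=(q-1)/(2q^4)$. Put
\[
 x=\omega t,\qquad xy=\omega^2(1+\kappa Z).
\]
Then $\mathbf{W}$ is the part of the curve where $N|v(t)|<qv(\kappa)$ and
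$v(1+\kappa Z)=0$, and \eqref{star} becomes
\[
 (1+\kappa Z)^q-1=\kappa^q\bigl(\alpha(1+\kappa Z)t^N
 +\beta(1+\kappa Z)^{q^2}t^{-N}\bigr).
\]
The right side has positive valuation on $\mathbf{W}$, so $v(\kappa Z)>0$
there. We have $v(p/\kappa^q)>1/q^3$. Hence $\mathbf{W}$ is given by
\begin{equation}\label{W}
 Z^q\equiv\alpha(1+\kappa Z)t^N+\beta(1+\kappa Z)^{q^2}t^{-N}
 \pmod{1/q^3}
\end{equation}
in the region $N|v(t)|<qv(\kappa)$, $v(Z)>-v(\kappa)$.

On $\mathbf{Z}^0_{1,1}$ we have $v(t)=0$, and so $v(Z)\geq0$. Under these two
conditions, $\alpha$, $\beta$ and $(1+\kappa Z)^{q^2}$ are congruent to $1$
modulo $1/q^3$, because $(2q-2)v(\omega)=1/q^3\leq q^2v(\kappa)$. Multiplying
\eqref{W} by $S=t^{-N}$, we see that $\mathbf{Z}^0_{1,1}$ is given by
\begin{equation}\label{quad}
 S^2-Z^qS+1+\kappa Z\equiv0\pmod{1/q^3}
\end{equation}
in the region $v(t)=0$, $v(Z)\geq0$.

\begin{prop}\label{Z}
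The space $\mathbf{W}\setminus\mathbf{Z}^0_{1,1}$ consists of two open
annuli, lying over the open segments $Q_1Q_0$ and $Q_0Q_2$. The reduction of
$\mathbf{Z}^0_{1,1}$ is the rational curve $Z^q=t^N+t^{-N}$. It has one
singular point above each $t\in\mathcal{S}_1$, and is smooth elsewhere.
\end{prop}
\begin{proof}
If $v(t)<0$, then \eqref{W} reads $Z^q=t^N+r$ with $v(r)>v(t^N)$. This forces
$qv(Z)=Nv(t)$, and Lemma \ref{ann} gives one annulus since $\gcd(q,N)=1$. If
$v(t)>0$, the same holds with $t^{-N}$ in place of $t^N$.

The derivative of $t^N+t^{-N}$ vanishes exactly on $\mathcal{S}_1$. In
particular this function is not a $p$-th power, so $Z^q-t^N-t^{-N}$ is
irreducible and Lemma \ref{aff} applies. The reduction is purely inseparable
over the $t$-line, hence rational, and the Jacobian criterion gives its
singular points.
\end{proof}

For $\zeta\in\mathcal{S}_1$, let
$\mathcal{D}_{\zeta}\subset\mathbf{Z}^0_{1,1}$ be the residue class
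$\bar t=\zeta$, and put
$\mathbf{Z}_{1,1}=\mathbf{Z}^0_{1,1}\setminus\bigcup_{\zeta}\mathcal{D}_{\zeta}$.

\subsection{The singular residue classes}\label{sing}
Fix $\zeta\in\mathcal{S}_1$ and put $\iota=\zeta^N=\pm1$. As $p\nmid N$, the
function $S$ is a coordinate on the disk $\bar t=\zeta$. So
$\mathcal{D}_{\zeta}$ is given by \eqref{quad} in the open bidisk
$\bar S=\iota$, $\bar Z=2\iota$.

\subsubsection{The case of odd $q$}
Choose a root $c$ of $c^{2q}=4+4\kappa c$ with $\bar c=2\iota$, and put
$V=Z-c$ and $W=2S-Z^q$. Completing the square in \eqref{quad}, we see that
$\mathcal{D}_{\zeta}$ is given by
\begin{equation}\label{odd}
 W^2\equiv 2c^qV^q-4\kappa V+V^{2q}\pmod{1/q^3}
\end{equation}
in the bidisk $v(V),v(W)>0$. Let
$\mathbf{X}_{\zeta}\subset\mathcal{D}_{\zeta}$ be the locus
$v(V)\geq1/(2q^4)$.

\begin{prop}\label{Xodd}
The space $\mathcal{D}_{\zeta}\setminus\mathbf{X}_{\zeta}$ is an open
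annulus, and $\mathbf{X}_{\zeta}$ is an affinoid with reduction $z^q-z=w^2$.
\end{prop}
\begin{proof}
If $0<v(V)<1/(2q^4)$, then $2c^qV^q$ has smaller valuation than the other
terms on the right of \eqref{odd} and the error. So $2v(W)=qv(V)$, and
Lemma \ref{ann} applies to $W^2$ and $2c^qV^q$.

On $\mathbf{X}_{\zeta}$ we have $v(W)\geq1/(4q^3)$. Put $V=az$ and $W=bw$,
where $2c^qa^q=4\kappa a=b^2\neq0$. Then $v(a)=1/(2q^4)$ and
$v(b)=1/(4q^3)$. Divide \eqref{odd} by $b^2$ and apply Lemma \ref{aff}.
\end{proof}

\subsubsection{The case of even $q$}
Since $v(2)\geq1$, the congruences below may be computed in characteristic
two. Write $q=2^n$. The polynomial $P=\sum_{i=0}^{n}Z^{q-2^i}$ has constant
term $1$, and $P^2+Z^qP\equiv Z^{2q-1}+1$ by telescoping. Put $S_1=S-P$. By
\eqref{quad}, the space $\mathcal{D}_{\zeta}$ is given by
\begin{equation}\label{even}
 S_1^2+Z^qS_1\equiv Z^{2q-1}+\kappa Z\pmod{1/q^3}
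\end{equation}
in the bidisk $v(Z),v(S_1)>0$. Choose $\theta$ with $\theta^{4q-4}=\kappa$,
so that $v(\theta)=1/(8q^4)$. Let
$\mathbf{P}^0_{\zeta}\subset\mathcal{D}_{\zeta}$ be the locus
$v(Z)\geq2v(\theta)$.

\begin{prop}\label{P}
The space $\mathcal{D}_{\zeta}\setminus\mathbf{P}^0_{\zeta}$ is an open
annulus, and $\mathbf{P}^0_{\zeta}$ is an affinoid whose reduction is the
rational curve $z_1^2=w_1(w_1^{q-1}-1)^2$. Its singular points are those with
$w_1\in k^{\times}$.
\end{prop}
\begin{proof}
If $0<v(Z)<2v(\theta)$, then $Z^{2q-1}$ has smaller valuation than $\kappa Z$
and the error. So $v(S_1^2+Z^qS_1)=(2q-1)v(Z)<2v(Z^q)$. This forces
$v(S_1)<v(Z^q)$ and $2v(S_1)=(2q-1)v(Z)$. Lemma \ref{ann} applies to $S_1^2$
and $Z^{2q-1}$.

On $\mathbf{P}^0_{\zeta}$, put $Z=\theta^2w_1$ and $S_1=\theta^{2q-1}z_1$.
Dividing \eqref{even} by $\theta^{4q-2}$, we obtain
\begin{equation}\label{even2}
 z_1^2+\theta w_1^qz_1\equiv w_1^{2q-1}+w_1\pmod{1/(2q^3)}.
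\end{equation}
Thus $v(z_1)\geq0$, and Lemma \ref{aff} gives the reduction. The derivative
of the right side reduces to $(w_1^{q-1}-1)^2$, which locates the singular
points.
\end{proof}

For $\zeta'\in k^{\times}$, let
$\mathcal{D}_{\zeta,\zeta'}\subset\mathbf{P}^0_{\zeta}$ be the residue class
$\bar w_1=\zeta'$, and put
$\mathbf{P}_{\zeta}=\mathbf{P}^0_{\zeta}\setminus
\bigcup_{\zeta'}\mathcal{D}_{\zeta,\zeta'}$. Choose $b$, $c$ and $c'$ with
\[
 \theta b^{4q-3}=b^{4q-4}+1,\quad \bar b^2=\zeta',\quad c=b^2,\quad
 c'^2+\theta c^qc'=c^{2q-1}+c.
\]
Such a $b$ exists because $\sqrt{\zeta'}$ is a root of the reduction of its
equation. Note that $\bar c'=0$. Substitute
\[
 w_1=c+V,\qquad z_1=c'+b^{2q-3}V+W
\]
in \eqref{even2}, using $w_1^q\equiv c^q+V^q$ and
$w_1^{2q-1}\equiv\sum_{i=0}^{2q-1}c^{2q-1-i}V^i$. Leave the term
$\theta V^qz_1$ unexpanded. The constant terms cancel by the choice of $c'$,
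the terms in $V$ by the choice of $b$, and the terms in $V^2$ because
$c=b^2$. So $\mathcal{D}_{\zeta,\zeta'}$ is given by
\begin{equation}\label{even3}
 W^2+\theta c^qW\equiv\sum_{i=3}^{2q-1}c^{2q-1-i}V^i+\theta V^qz_1
 \pmod{1/(2q^3)}
\end{equation}
in the bidisk $v(V),v(W)>0$. Let
$\mathbf{X}_{\zeta,\zeta'}\subset\mathcal{D}_{\zeta,\zeta'}$ be the locus
$3v(V)\geq2v(\theta)$.

\begin{prop}\label{Xeven}
The space $\mathcal{D}_{\zeta,\zeta'}\setminus\mathbf{X}_{\zeta,\zeta'}$ is
an open annulus, and $\mathbf{X}_{\zeta,\zeta'}$ is an affinoid with
reduction $z^2+z=w^3$.
\end{prop}
\begin{proof}
Equation \eqref{even3} reads $W^2+\theta c^qW=c^{2q-4}V^3+r$, where
\[
 v(r)>\min\{3v(V),2v(\theta)\}.
\]
If $3v(V)<2v(\theta)$, this forces $v(W)<v(\theta)$ and $2v(W)=3v(V)$, and
Lemma \ref{ann} applies to $W^2$ and $c^{2q-4}V^3$. On
$\mathbf{X}_{\zeta,\zeta'}$ it forces $v(W)\geq v(\theta)$. Put
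$W=\theta c^qz$ and $V=aw$, where $a^3=\theta^2c^4$. Divide by
$\theta^2c^{2q}$ and apply Lemma \ref{aff}.
\end{proof}

\section{Stable covering}\label{cov}
Let $\mathbf{V}_1$ and $\mathbf{V}_2$ be the loci $v(x)<v(y)$ and
$v(x)>v(y)$, which partition $\XX\setminus\mathbf{Z}^0_{1,1}$. Below,
$\zeta$ runs over $\mathcal{S}_1$ and $\zeta'$ over $k^{\times}$. For odd $q$
we put
\[
 \mathbf{U}=\mathbf{W}\setminus\bigcup_{\zeta}\mathbf{X}_{\zeta},\qquad
 \mathcal{C}_1(\mathfrak{p}^3)=
 \{\mathbf{V}_1,\mathbf{V}_2,\mathbf{U}\}\cup\{\mathcal{D}_{\zeta}\}_{\zeta}.
\]
For even $q$ we put
\begin{gather*}
 \mathbf{U}=\mathbf{W}\setminus\bigcup_{\zeta}\mathbf{P}^0_{\zeta},\qquad
 \hat{\mathcal{D}}_{\zeta}=\mathcal{D}_{\zeta}\setminus
 \bigcup_{\zeta'}\mathbf{X}_{\zeta,\zeta'},\\
 \mathcal{C}_1(\mathfrak{p}^3)=
 \{\mathbf{V}_1,\mathbf{V}_2,\mathbf{U}\}\cup
 \{\hat{\mathcal{D}}_{\zeta}\}_{\zeta}\cup
 \{\mathcal{D}_{\zeta,\zeta'}\}_{\zeta,\zeta'}.
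\end{gather*}

\begin{thm}[Imai-Tsushima]\label{main}
Over a finite extension of $\Kb$, the family
$\mathcal{C}_1(\mathfrak{p}^3)$ is a semi-stable covering of $\XX$. Its dual
graph is the tree described in the introduction. Its members have the
following underlying affinoids, reductions and numbers of ends.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|c}
 \text{member}&\text{affinoid}&\text{reduction}&\text{ends}\\ \hline
 \mathbf{V}_1,\ \mathbf{V}_2&\mathbf{Y}_{1,2},\ \mathbf{Y}_{2,1}&
  x^qy-xy^q=1&q+1\\
 \mathbf{U}&\mathbf{Z}_{1,1}&
  Z^q+t^{N}+t^{-N}=0,\ t\notin\mathcal{S}_1&|\mathcal{S}_1|+2\\
 \mathcal{D}_{\zeta}\ (q\text{ odd})&\mathbf{X}_{\zeta}&z^q-z=w^2&1\\
 \hat{\mathcal{D}}_{\zeta}\ (q\text{ even})&\mathbf{P}_{\zeta}&
  z^2=w(w^{q-1}-1)^2,\ w\notin k^{\times}&q\\
 \mathcal{D}_{\zeta,\zeta'}\ (q\text{ even})&\mathbf{X}_{\zeta,\zeta'}&
  z^2+z=w^3&1
\end{array}
\]
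\end{thm}
\begin{proof}
Propositions \ref{Y}--\ref{Xeven} partition $\XX$ into the affinoids in the
table and finitely many open annuli. The reductions are as listed, after
replacing $Z$ by $-Z$, and they are smooth and irreducible. By
Subsection \ref{gen}, it remains to see how the annuli are attached.

Each annulus was obtained from Lemma \ref{ann} for some segment $E$. Let $Q$
be an endpoint of $E$. If $Q$ is one of the boundary points of the quadrant
in Proposition \ref{Y}, the corresponding end of the skeleton leaves every
compact subset of $\XX$. In all other cases it stays in a compact set
$v(x),v(y)\geq\epsilon>0$, and its accumulation points lie over $Q$. They
therefore belong to the affinoid given by the following list.
\begin{itemize}
\item In Propositions \ref{Y} and \ref{Z}, the endpoints $Q_1$, $Q_0$, $Q_2$
give $\mathbf{Y}_{1,2}$, $\mathbf{Z}^0_{1,1}$, $\mathbf{Y}_{2,1}$.
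\item In Propositions \ref{Xodd}, \ref{P} and \ref{Xeven}, the endpoint
$(0,0)$ gives $\mathbf{Z}^0_{1,1}$, $\mathbf{Z}^0_{1,1}$ and
$\mathbf{P}^0_{\zeta}$ respectively. The other endpoint gives
$\mathbf{X}_{\zeta}$, $\mathbf{P}^0_{\zeta}$ and $\mathbf{X}_{\zeta,\zeta'}$.
\end{itemize}
A residue class of this affinoid is defined by strict inequalities in our
coordinates, so it is open in $\XX$. If it contains a point over $Q$, it is
disjoint from the annulus. The only possible accumulation point is thus the
Gauss point, and the end converges to it. Finally, $\mathbf{Z}_{1,1}$ and
$\mathbf{P}_{\zeta}$ have the same Gauss points as $\mathbf{Z}^0_{1,1}$ and
$\mathbf{P}^0_{\zeta}$.

Hence each member of $\mathcal{C}_1(\mathfrak{p}^3)$ is the union of its
affinoid and the annuli attached to it. The list gives the dual graph and
the numbers of ends.
\end{proof}

A semi-stable covering determines a semi-stable formal model, whose
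components are the compactified reductions of the underlying affinoids and
whose nodes correspond to the annuli shared by two members
\cite[Theorem 3.5]{IT3}.

\begin{cor}
The model given by $\mathcal{C}_1(\mathfrak{p}^3)$ is stable if $q\neq2$.
For $q=2$, contracting the three components coming from the
$\mathbf{P}_{\zeta}$ gives the stable model. The curve $\XX$ has $2q$ ends
and genus $q^3-2q+1$.
\end{cor}
\begin{proof}
The rational components come from $\mathbf{Z}_{1,1}$ and the
$\mathbf{P}_{\zeta}$. They meet $|\mathcal{S}_1|+2\geq5$ and $q$ other
components respectively. The ends are those in Proposition \ref{Y}. As the
dual graph is a tree, the genus is the sum of the genera of the components.
This is $q(q-1)+(q^2-1)(q-1)$ for both parities of $q$.
\end{proof}

\begin{rem}
We finish the comparison with the notation of \cite{IT1}. There the classes
$\mathcal{D}_{\zeta}$ are labelled by the residue of $X_3/\varpi^{1/(2qM)}$
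instead of $X_3/\omega$. By Lemma \ref{lam}, the residue of
$\omega/\varpi^{1/(2qM)}$ lies in $\mathcal{S}_1$, so the labellings differ
by a translation of $\mathcal{S}_1$. Each of $\mathbf{X}_{\zeta}$,
$\mathbf{P}^0_{\zeta}$ and $\mathbf{X}_{\zeta,\zeta'}$ is the complement of
an annulus at the only end of a residue class of positive genus, and so is
determined by the width of that annulus. The coordinate $\tau$ of
Lemma \ref{ann} gives the widths $1/(4q^4)$, $1/(8q^4)$ and $1/(24q^4)$,
which are those in \cite[Section 4.4]{IT1}. Thus the two coverings coincide.
\end{rem}

\end{document}
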